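# A short proof of the Abbar–Kuznetsova criterion for Γ-supercyclic families of translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbar and Kuznetsova characterized the weighted spaces $L^p(G,\omega)$ that contain a function $f$ with $\{\lambda T_sf:\lambda\in\Gamma,\ s\in S\}$ dense. We give a short self-contained proof of their theorem in full generality. Their long key lemma is replaced by a few lines about convergence in measure. Their construction of $f$ is replaced by Baire's theorem in a suitable subspace. The proof also gives an equivalent criterion with no series and no disjointness condition.

## 1. The theorem

Throughout, $G$ is a second-countable, locally compact, non-compact group with identity $e$ and left Haar measure $\mu$. Let $1\le p<\infty$, and let $\omega:G\to(0,\infty)$ be locally $p$-integrable. Put
$$d\nu=\omega^p\,d\mu,\qquad X=L^p(G,\omega)=L^p(\nu),$$
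and write $\|\cdot\|$ for the norm of $X$. Thus $\nu(E)$ is the quantity denoted $\|\omega\|_{p,E}^p$ in [2].

The translations $(T_sf)(t)=f(s^{-1}t)$, $s\in G$, act on all measurable functions. Fix a set $S\subset G$ such that $T_s$ is bounded on $X$ for each $s\in S$ (that is, $\omega$ is $S$-admissible). Fix also $\Gamma\subset\mathbb C$ with $\Gamma^*=\Gamma\setminus\{0\}\neq\emptyset$. A vector $f\in X$ is *$(\Gamma,S)$-dense* if its orbit $\{\lambda T_sf:\lambda\in\Gamma,\ s\in S\}$ is dense in $X$.

**Theorem A.** *The following conditions are equivalent.*

**(1)** *There is a $(\Gamma,S)$-dense vector in $X$.*

**(2)** *For every increasing sequence $(F_n)_{n\ge1}$ of compact sets of positive measure and every sequence $(\delta_n)_{n\ge1}$ of positive numbers, there are $s_n\in S$, $\lambda_n\in\Gamma^*$ and compact sets $K_n\subset F_n$ such that the sets $s_n^{-1}F_n$ are pairwise disjoint, $\mu(F_n\setminus K_n)<\delta_n$, and*
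$$\sum_{n,k\ge0,\ n\ne k}\frac{|\lambda_n|^p}{|\lambda_k|^p}\,\nu(s_ns_k^{-1}K_k)<\infty,$$
*where $s_0=e$, $\lambda_0=1$ and $K_0=\emptyset$.*

**(3)** *For every $N\ge1$ there are $f_1,\dots,f_N\in X$ such that $\{\lambda(T_sf_1,\dots,T_sf_N):\lambda\in\Gamma,\ s\in S\}$ is dense in $X^N$.*

**(4)** *There are $s_n\in S$, $\lambda_n\in\Gamma^*$ and compact sets $K_n$ $(n\ge1)$ such that, as $n\to\infty$, we have $\chi_{K_n}\to1$ almost everywhere,*
$$|\lambda_n|^{-p}\,\nu(s_n^{-1}K_n)\to0,\qquad\text{and}\qquad|\lambda_n|^p\,\nu(s_ns_k^{-1}K_k)\to0\quad\text{for each fixed }k.$$

### Previous results

The equivalence of (1), (2) and (3) is the main theorem of Abbar and Kuznetsova [2, Theorem A, in the full form of §4]. For $\Gamma=\{1\}$, the equivalence of (1) and (2) is due to Abakumov and Kuznetsova [1, Theorem 5]. These results extend Salas's theorems on weighted shifts [7, 8]. I know of no proof of the general theorem other than the one in [2]. (Families of translations on Orlicz spaces are the subject of [3], which I have not seen.)

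The hardest step in [2] is Lemma 3.5. It says that a multiple of an indicator function can be approximated by vectors $\lambda T_sf$ with $s$ outside any given compact set. When all translations are bounded, this follows from the norm continuity of $s\mapsto T_sf$ by a nowhere-density argument [2, Proposition 3.3]. In general that continuity fails [2, Example 3.4]. The proof in [2] therefore approximates many perturbed targets and packs too many disjoint level sets of $f$ into a compact set. It separates the level sets by repeatedly halving the errors, and needs a further argument when the halving does not terminate.

For sufficiency, [1] and [2] construct the vector explicitly. They list a dense sequence with repetitions, adapt $F_n$ and $\delta_n$ to it, extract a subsequence, and estimate the translates of an infinite series.

### What is new

* **Necessity.** Lemma 1 below proves nowhere-density for every $S$-admissible weight, and so is stronger than [2, Lemma 3.5]. No continuity in $s$ is needed. It is enough that translations from a compact set preserve convergence to zero in measure, a fact that does not involve the weight. The perturbations, the halving and the packing argument all disappear.
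* **Sufficiency.** The classical universality criterion gives (3) for all $N$ at once, provided it is applied on a suitable closed subspace of $X$. It cannot in general be applied on $X$ itself (see the example in Section 4). This argument uses neither summability nor disjointness, which yields the new condition (4).

Sections 2 and 3 contain the whole proof of Theorem A. They use only basic measure theory and Baire's theorem. Section 4 is a supplement: the same two lemmas give the second theorem of [2], in a stronger form.

Some ingredients are borrowed. The test function $2\chi_F$ and the final estimate in (1)⇒(2) come from [1, 2]. A lower bound on the scalars, and its use to force compact support, occur as intermediate steps in the proof of [2, Lemma 3.5]. Convergence in measure is a familiar tool in the dynamics of a single composition operator; see [4, §2]. Lemma 2 is the standard universality criterion [5, 6], and we include its proof.

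## 2. Two lemmas

Recall that $G$ is $\sigma$-compact, that $X$ is separable, and that the space $D$ of bounded measurable functions with compact support is dense in $X$. The measures $\mu$ and $\nu$ have the same null sets.

Say that $h_n\to0$ *in measure* if $\mu(Q\cap\{|h_n|>\varepsilon\})\to0$ for every compact $Q$ and every $\varepsilon>0$. We use three elementary facts.

**(a)** *If $h_n\to0$ almost everywhere, or in $X$, then $h_n\to0$ in measure.*

The first case is dominated convergence. In the second case, every subsequence has a further subsequence tending to $0$ almost everywhere.

**(b)** *If $h_n\to0$ in measure and the points $r_n$ lie in a compact set $R\subset G$, then $T_{r_n}h_n\to0$ in measure.*

Indeed, by left invariance, $\mu(Q\cap\{|T_{r_n}h_n|>\varepsilon\})\le\mu(R^{-1}Q\cap\{|h_n|>\varepsilon\})$.

**(c)** *Let $F$ be compact and $\delta>0$. If $h$ is close enough to $2\chi_F$ in $X$, then $\int_{G\setminus F}|h|^p\,d\nu<\delta$, and $|h|>1$ on some compact $K\subset F$ with $\mu(F\setminus K)<\delta$.*

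Indeed, the integral is at most $\|h-2\chi_F\|^p$. For $h$ close enough, (a) gives $\mu(F\cap\{|h|\le1\})<\delta$, and inner regularity gives $K$.

**Lemma 1.** *For every $f\in X$ and every compact $L\subset G$, the set*
$$O=\{\lambda T_sf:\lambda\in\mathbb C,\ s\in S\cap L\}$$
*is nowhere dense in $X$. Hence, if $f$ is $(\Gamma,S)$-dense, then $\{\lambda T_sf:\lambda\in\Gamma^*,\ s\in S\setminus L\}$ is dense in $X$.*

*Proof.* Suppose that $\overline O$ contains a ball. Then it contains some $g\ne0$ vanishing off a compact set $F$. Write $g=\lim\lambda_nT_{s_n}f$ with $s_n\in S\cap L$.

If $\lambda_n\to0$, then $T_{s_n}(\lambda_nf)\to0$ in measure by (a) and (b), which forces $g=0$. So, passing to a subsequence, we may assume $|\lambda_n|\ge c>0$. By (a) and (b) again,
$$\lambda_nf-T_{s_n^{-1}}g=T_{s_n^{-1}}(\lambda_nT_{s_n}f-g)\longrightarrow0\quad\text{in measure}.$$
Off $L^{-1}F$, the left side equals $\lambda_nf$ and has modulus at least $c|f|$. Hence $f=0$ almost everywhere off $L^{-1}F$.

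Consequently $O$ lies in the closed subspace of functions vanishing off the compact set $LL^{-1}F$. This subspace is proper because $G$ is not compact, so it contains no ball. This is a contradiction.

For the last assertion, a dense set stays dense when the nowhere dense set $O\cup\{0\}$ is removed. ∎

**Lemma 2.** *Let $A_n$ be bounded operators on $X$, and let $Z\subset X$ be a closed subspace. Suppose that*

* *(α) $A_nu\to0$ for every $u$ in a dense subset of $Z$;*
* *(β) for every $g$ in a dense subset of $X$, there are $v_n\in Z$ with $v_n\to0$ and $A_nv_n\to g$.*

*Let $N\ge1$, and let $A_n$ act coordinatewise on $X^N$. Then the vectors $z\in Z^N$ for which $\{A_nz:n\ge1\}$ is dense in $X^N$ form a dense $G_\delta$ subset of $Z^N$.*

*Proof.* Both hypotheses pass to $Z^N\subset X^N$. Let $V\subset X^N$ be open and non-empty, and take $g\in V$ and $v_n$ as in (β). For every $u$ as in (α), we have $u+v_n\to u$ and $A_n(u+v_n)\to g$. So the open subset $\bigcup_n\{z\in Z^N:A_nz\in V\}$ of $Z^N$ is dense. Let $V$ run through a countable base of $X^N$ and apply Baire's theorem. ∎

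## 3. Proof of Theorem A

**(1)⇒(2).** Let $f$ be $(\Gamma,S)$-dense. By Lemma 1 we can choose, successively for $n\ge1$,
$$\lambda_n\in\Gamma^*,\qquad s_n\in S\setminus\bigcup_{1\le k<n}F_nF_k^{-1}s_k,$$
with $h_n=\lambda_nT_{s_n}f$ as close to $2\chi_{F_n}$ as we wish. The restriction on $s_n$ makes the sets $s_n^{-1}F_n$ pairwise disjoint. By (c), we can arrange that $\int_{G\setminus F_n}|h_n|^p\,d\nu<2^{-n}$, and that $|h_n|>1$ on a compact $K_n\subset F_n$ with $\mu(F_n\setminus K_n)<\delta_n$. Put $h_0=f$ and $F_0=\emptyset$.

Fix $n\ge0$. The sets $s_ns_k^{-1}K_k$, $k\ne n$, are pairwise disjoint and do not meet $F_n$. On the $k$-th of them, the function $h_n=(\lambda_n/\lambda_k)\,T_{s_ns_k^{-1}}h_k$ has modulus greater than $|\lambda_n/\lambda_k|$. Therefore
$$\sum_{k\ne n}\frac{|\lambda_n|^p}{|\lambda_k|^p}\,\nu(s_ns_k^{-1}K_k)\le\int_{G\setminus F_n}|h_n|^p\,d\nu .$$
Summing over $n\ge0$ bounds the series in (2) by $\|f\|^p+1$.

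**(2)⇒(4).** Apply (2) with sets $F_n$ whose union is $G$, and with $\delta_n=2^{-n}$. By the Borel–Cantelli lemma, almost every point lies in only finitely many of the sets $F_n\setminus K_n$. So $\chi_{K_n}\to1$ almost everywhere. The terms of the convergent series tend to zero along the row $n=0$ and along each column $k$. These are the two remaining limits in (4).

**(4)⇒(3).** Put $A_n=\lambda_nT_{s_n}$. For $g\in D$ and $k\ge1$, put
$$B_kg=\lambda_k^{-1}\,T_{s_k^{-1}}(g\chi_{K_k})\in D,$$
and let $Z$ be the closed linear span of all these functions. As $n\to\infty$, condition (4) gives
$$\|A_nB_kg\|^p\le\|g\|_\infty^p\,\frac{|\lambda_n|^p}{|\lambda_k|^p}\,\nu(s_ns_k^{-1}K_k)\to0,\qquad
\|B_ng\|^p\le\frac{\|g\|_\infty^p}{|\lambda_n|^p}\,\nu(s_n^{-1}K_n)\to0 .$$
Also $A_nB_ng=g\chi_{K_n}\to g$ in $X$, by dominated convergence. So (α) holds on the linear span of the $B_kg$, and (β) holds on $D$ with $v_n=B_ng$. Lemma 2 gives (3).

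**(3)⇒(1).** Take $N=1$. ∎

## 4. Supplement: the commutative case

For $S$ generating an abelian subgroup, [2, Theorem B] states that (1) is equivalent to each of conditions (ii) and (iii) below. The case $\Gamma=\{1\}$ is [1, Theorem 10]. Lemmas 1 and 2 prove this directly. They also show what (ii) and (iii) mean for an arbitrary $S$.

**Theorem B.** *In the setting of Section 1, the following conditions are equivalent.*

**(i)** *The $(\Gamma,S)$-dense vectors form a dense subset of $X$.*

**(ii)** *For every compact $F$ and every $\varepsilon>0$, there are $s\in S$, $\lambda\in\Gamma^*$ and a compact $E\subset F$ with $\mu(F\setminus E)<\varepsilon$ such that*
$$|\lambda|\,\nu(sE)^{1/p}<\varepsilon,\qquad|\lambda|^{-1}\,\nu(s^{-1}E)^{1/p}<\varepsilon .$$

**(iii)** *The same holds with the last two inequalities replaced by*
$$|\lambda|\operatorname*{ess\,sup}_{t\in E}\omega(st)<\varepsilon,\qquad|\lambda|^{-1}\operatorname*{ess\,sup}_{t\in E}\omega(s^{-1}t)<\varepsilon .$$

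*If the elements of $S$ commute, these conditions are also equivalent to* (1).

*Proof.* **(i)⇒(ii).** Choose a $(\Gamma,S)$-dense vector $f$ close to $2\chi_F$. By Lemma 1, choose $h=\lambda T_sf$ close to $2\chi_F$, with $\lambda\in\Gamma^*$ and $s\in S\setminus FF^{-1}$. Applying (c) twice, we can arrange that $|f|>1$ and $|h|>1$ on a compact $E\subset F$ with $\mu(F\setminus E)<\varepsilon$, and that
$$\int_{G\setminus F}|f|^p\,d\nu<\varepsilon^p,\qquad\int_{G\setminus F}|h|^p\,d\nu<\varepsilon^p .$$
Then $|h|>|\lambda|$ on $sE$, and $|f|>|\lambda|^{-1}$ on $s^{-1}E$. Both sets lie in $G\setminus F$, so (ii) follows.

**(ii)⇒(i).** Take compact sets $F_n$ increasing to $G$. Let $s_n,\lambda_n,E_n$ be given by (ii) for $F=F_n$ and $\varepsilon=2^{-n}$, and put $A_n=\lambda_nT_{s_n}$. Each $A_n$ maps $D$ bijectively onto itself.

By Borel–Cantelli, the sets $C_m=\bigcap_{n\ge m}E_n$ increase to a set with null complement. So the bounded functions $u$ vanishing off some $C_m$ are dense in $X$. For such $u$ and $n\ge m$, we have $\|A_n^{\pm1}u\|\le2^{-n}\|u\|_\infty$. Lemma 2 applies with $Z=X$, $N=1$ and $v_n=A_n^{-1}g$.

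**(ii)⇔(iii).** Put $\varphi(t)=\max\{|\lambda|\omega(st),\,|\lambda|^{-1}\omega(s^{-1}t)\}$. Since $\varepsilon$ is arbitrary, (ii) asks that $\int_E\varphi^p\,d\mu$ be small, and (iii) asks that $\operatorname{ess\,sup}_E\varphi$ be small. So (iii) implies (ii), because $\mu(F)<\infty$.

Conversely, apply (ii) with $\eta$ in place of $\varepsilon$. By Chebyshev's inequality, the set $E'=E\cap\{\varphi\le\varepsilon/2\}$ satisfies
$$\mu(F\setminus E')<\eta+2(2\eta/\varepsilon)^p,$$
which is less than $\varepsilon$ for small $\eta$. A large enough compact subset of $E'$ then satisfies (iii).

**The commutative case.** Clearly (i) implies (1). Conversely, let $f$ be $(\Gamma,S)$-dense, and let $A=\lambda T_s$ with $\lambda\in\Gamma^*$ and $s\in S$. By commutativity, the orbit of $Af$ is the image under $A$ of the orbit of $f$. It is dense, since $A$ is continuous and its range contains $D$. Thus all the vectors $Af$ are $(\Gamma,S)$-dense, and they form a dense set. ∎

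The following example shows that (1) does not imply (i) in general, so the subspace $Z$ in Section 3 cannot be replaced by $X$. It is a variant of a free-group example in [1, §5].

**Example.** Let $G$ be the discrete free group on $S=\{s_1,s_2,\dots\}$, with counting measure, and let $\Gamma=\{1\}$. Choose non-empty finite sets $K_n$ increasing to $G$, with $K_n$ contained in the subgroup generated by $s_1,\dots,s_{n-1}$. Put $\varepsilon_n=1/(n|K_n|)$.

If the reduced word $t$ has no inverse letter, set $\omega(t)=1$. Otherwise, let $s_k^{-1}$ be its leftmost inverse letter and $s_j$ the letter just before it, with $j=0$ if there is none. Set $\omega(t)=\varepsilon_{\max(j,k)}$.

If $t$ begins with $s_m^{-1}$, then $\omega(s_mt)\le1=\omega(t)/\varepsilon_m$. Otherwise $\omega(s_mt)\le\omega(t)$. So every $T_{s_m}$ is bounded.

The weight equals $\varepsilon_n$ on $s_n^{-1}K_n$, and on $s_ns_k^{-1}K_k$ for $k<n$. Each of these sets therefore has $\nu$-measure at most $1/n$, and (4) holds. But $\omega=1$ on $S$, so (ii) fails for $F=\{e\}$ and $\varepsilon=1/2$. Hence $(\Gamma,S)$-dense vectors exist but are not dense in $X$.
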